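\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that the Links--Gould invariants $LG^{m,1}$\\
generalise the Alexander-Conway polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of De Wit, Ishii and Links
that the Links--Gould invariant $LG^{m,1}(\tau,q)$ becomes the
Alexander-Conway polynomial $\Delta(\tau^{2m})$ when $q^2$ is a
primitive $m$th root of unity.
Earlier proofs decompose the tensor square of the underlying module,
show that the decomposition survives at the root of unity, and use a
formula for the quantum trace of each projector.
Instead, we close a $(2,2)$-tangle once on the right and once on the
left, and add the resulting equations.
Two matrix elements remain, and each obeys the skein relation
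of~$\Delta$.
\end{abstract}

\section{Introduction}

The quantum superalgebra $U_q[gl(m|1)]$ has a family of irreducible
modules $V$ of dimension $2^m$, depending on a free parameter $\alpha$.
The associated link invariant is the Links--Gould invariant
$LG^{m,1}(\tau,q)$, where $\tau=q^{-\alpha}$~\cite{DW,GLZ,LG}.
De Wit, Ishii and Links~\cite{DIL}, extending Ishii's result for
$m=2$~\cite{Ishii}, proved that it determines the Alexander-Conway
polynomial $\Delta$.
Namely, if $L$ is an oriented link and $r$ is an integer prime to $m$,
then:
\begin{equation}
LG^{m,1}_L(\tau,e^{\pi\sqrt{-1}\,r/m})=\Delta_L(\tau^{2m}).
\label{eq:main}
\end{equation}
Their proof splits $V\otimes V$ into $m+1$ irreducible summands.
It uses Gel'fand--Zetlin formulae to show that the projectors have no
pole at the root of unity, and a branching rule to show the same for
the coefficients of a tangle.
A trace formula from~\cite{GLZ} then eliminates all but two summands.
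Geer and Patureau-Mirand~\cite{GP08} proved a multivariable version
of~(\ref{eq:main}) from the same decomposition, controlling the
projectors with a cabled Hopf link and their traces with the modified
dimensions of~\cite{GP10}.

In this paper we prove~(\ref{eq:main}), which is
Theorem~\ref{thm:main} below, without decomposing $V\otimes V$.
The two ways of closing one strand of a $(2,2)$-tangle give two
expressions for $LG^{m,1}$, each a sum of $2^m$ diagonal matrix
elements.
At the root of unity, the factorisation of $1-x^m$ reduces each sum to
its first and last terms.
The last term of one sum cancels the first term of the other, and the
skein relation can be read off from what is left.
We first recall the definition of $LG^{m,1}$, then prove two short
lemmas on matrix elements, and then carry out this calculation.

Several ingredients come from earlier work.
The plan of checking the skein relation on the closure of an arbitrary
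$(2,2)$-tangle is that of~\cite{DIL,Ishii}.
The two surviving matrix elements are the ones used
in~\cite{DIL,GP08}, where our Lemma~\ref{lem:twoterm} is implicit, and
the Gaussian binomial coefficients that vanish here are also factors of
the traces used there.
The equality of left and right closures is the property called
ambidexterity in~\cite{GPT}.
What we believe to be new is its use, together with
Lemma~\ref{lem:size}, in place of the projectors and their traces.

\section{Tangles and $LG^{m,1}$}

This section writes out the usual definition in a basis.
We regard $q$ and $\tau=q^{-\alpha}$ as independent variables, and set
$M=\{1,\dots,m\}$.

The weight space of $gl(m|1)$ has an orthogonal basis
$\epsilon_1,\dots,\epsilon_{m+1}$, with $(\epsilon_i,\epsilon_i)=1$ for
$i\in M$ and $(\epsilon_{m+1},\epsilon_{m+1})=-1$.
Let $E_i,F_i$ ($i\in M$) be the simple generators of $U_q[gl(m|1)]$, of
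which only $E_m,F_m$ are odd, and let $K_i$ act on vectors of weight
$\mu$ as $q^{(\epsilon_i-\epsilon_{i+1},\mu)}$.
On a graded tensor product, $E_i$ acts as
$E_i\otimes1+K_i\otimes E_i$, and:
\begin{equation}
F_i(x\otimes y)=F_ix\otimes K_i^{-1}y\pm x\otimes F_iy,
\label{eq:coproduct}
\end{equation}
where the sign is negative only when $i=m$ and $x$ is odd.

The irreducible module $V$ of highest weight $(0,\dots,0\,|\,\alpha)$
has a basis $\{v_S\}_{S\subseteq M}$, in which $v_S$ has parity $|S|$
and weight
\[
\lambda_S=(\alpha+|S|)\,\epsilon_{m+1}-\sum_{i\in S}\epsilon_i .
\]
The generator $F_i$ sends $v_S$ to $v_{S'}$ in the following cases, and
to zero otherwise:
\begin{itemize}
\item $i<m$, $i+1\in S$, $i\notin S$, and $S'$ is $S$ with $i+1$
replaced by $i$;
\item $i=m$, $m\notin S$, and $S'=S\cup\{m\}$.
\end{itemize}
The generator $E_i$ reverses these moves, with coefficient $1$ for
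$i<m$ and $(q^{\alpha+|S|}-q^{-\alpha-|S|})/(q-q^{-1})$ for $i=m$, and
kills the other basis vectors.
The highest and lowest weight vectors are $v_\emptyset$ and $v_M$.
Every $v_S$ is the image of $v_\emptyset$ under a product of the $F_i$:
create the elements of $S$ in increasing order, each time adjoining $m$
and moving it down.

The universal $R$-matrix is the product of a Cartan factor and a series
$1+\sum e\otimes f$, in which each $e$ raises weights and each $f$
lowers them~\cite{KT,Yamane}.
Hence, if $S=\emptyset$ or $S'=M$, the braiding sends
$v_S\otimes v_{S'}$ to
$(-1)^{|S||S'|}q^{-(\lambda_S,\lambda_{S'})}\,v_{S'}\otimes v_S$.
Let $R$ be the braiding of $V\otimes V$ multiplied by the framing
correction $q^{-\alpha(\alpha+m)}$.
Then:
\begin{align}
R(v_\emptyset\otimes v_S)&=\tau^{m-|S|}\,v_S\otimes v_\emptyset,
\label{eq:Rtop}\\
R(v_M\otimes v_M)&=(-1)^mq^{m(m-1)}\tau^{-m}\,v_M\otimes v_M.
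\label{eq:Rbottom}
\end{align}
The graded sum of the positive roots is
$2\rho=\sum_{i\in M}(m-2i)\epsilon_i+m\epsilon_{m+1}$, so the quantum
supertrace counts $v_S$ with the factor
\begin{equation}
w_S=(-1)^{|S|}q^{-(2\rho,\lambda_S)}
   =\tau^{-m}\prod_{i\in S}\bigl(-q^{2(m-i)}\bigr).
\label{eq:w}
\end{equation}
(Our coproduct, braiding and trace follow~\cite{GP10} with $q$
inverted.
This choice matches~\cite{DIL}, where the eigenvalues of $R$ on
$v_\emptyset\otimes v_\emptyset$ and $v_M\otimes v_M$ are called
$\xi_0$ and $\xi_m$.)

An oriented tangle $T$ can be drawn using cups, caps and upward
crossings.
Assign $R^{\pm1}$ to the crossings $\sigma^{\pm1}$, and assign to the
cups and caps the maps:
\begin{align*}
1&\mapsto\textstyle\sum_S v_S\otimes v_S^*, &
v_S\otimes v_{S'}^*&\mapsto\delta_{SS'}\,w_S,\\
1&\mapsto\textstyle\sum_S w_S^{-1}\,v_S^*\otimes v_S, &
v_S^*\otimes v_{S'}&\mapsto\delta_{SS'}.
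\end{align*}
Composing these gives a module homomorphism $[T]$.
The invariant of a link $L$ is defined by
$[T]=LG^{m,1}_L(\tau,q)\,\mathrm{id}_V$, where $T$ is any
$(1,1)$-tangle with closure $L$; its value on the unknot is $1$.
As in~\cite{DIL}, we take as known that this defines a link invariant,
which the statement~(\ref{eq:main}) presupposes
(see~\cite{GLZ} and~\cite[Remark~1.2]{GP08}).

From now on, $T$ is a $(2,2)$-tangle with all four ends oriented
upwards, and $\widehat T$ is its closure.
Write $T(S,S')$ for the diagonal matrix element of $[T]$ at
$v_S\otimes v_{S'}$.
Closing only the right strand of $T$, or only the left strand, gives
two $(1,1)$-tangles, both with closure $\widehat T$.
Evaluating the first on $v_\emptyset$ and the second on $v_M$, we get:
\begin{equation}
LG^{m,1}_{\widehat T}(\tau,q)
=\sum_{S\subseteq M}w_S\,T(\emptyset,S)
=\sum_{S\subseteq M}w_S^{-1}\,T(S,M).
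\label{eq:closures}
\end{equation}
For $T=\sigma$, the first sum is $w_\emptyset\tau^m=1$
by~(\ref{eq:Rtop}), which confirms the scaling of~$R$.

\section{Some properties of the matrix elements}

Both lemmas of this section come from commuting a map with the $F_i$.
The first allows us to substitute any nonzero number for $q$.
It uses the standard device of generating a tensor product from the
highest weight vector of one factor.

\begin{lemma}\label{lem:integral}
All matrix elements of $[T]$ lie in
$A=\mathbb Z[q^{\pm1},\tau^{\pm1}]$.
\end{lemma}

\begin{proof}
The cups and caps have entries in $A$, so it suffices to treat
$R^{\pm1}$.
Let $N$ be the $A$-span of the vectors $v_S\otimes v_{S'}$.
Each $K_i$ multiplies each $v_S$ by a unit of $A$, so $N$ is stable
under the $F_i$.

By~(\ref{eq:coproduct}), if an $A$-submodule stable under the $F_i$
contains $v_S\otimes v_{S'}$ for one $S$ and all $S'$, then it contains
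$F_iv_S\otimes v_{S'}$ for all $i$ and $S'$.
Hence the vectors $v_\emptyset\otimes v_{S'}$ generate $N$ under $A$
and the $F_i$.
By the same argument in the other factor, so do the vectors
$v_{S'}\otimes v_\emptyset$.
Now $R$ commutes with the $F_i$, and by~(\ref{eq:Rtop}) it takes the
first generating set to the second, up to units.
Thus $R(N)=N$.
\end{proof}

\begin{lemma}\label{lem:size}
For fixed $T$, each of $T(\emptyset,S)$ and $T(S,M)$ depends only
on~$|S|$.
\end{lemma}

\begin{proof}
Suppose that $F_iv_S=v_{S'}$ with $i<m$.
The vectors $v_\emptyset$ and $v_M$ are killed by $F_i$, are fixed by
$K_i$, and do not occur in the image of $F_i$.
So by~(\ref{eq:coproduct}), $F_i$ sends $v_\emptyset\otimes v_S$ to
$v_\emptyset\otimes v_{S'}$, and the latter occurs in the image of no
other basis vector.
Comparing its coefficients on the two sides of
\[
[T]\,F_i\,(v_\emptyset\otimes v_S)=F_i\,[T]\,(v_\emptyset\otimes v_S)
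\]
gives $T(\emptyset,S')=T(\emptyset,S)$.
The same argument applied to $v_S\otimes v_M$ gives $T(S',M)=T(S,M)$.
Finally, any two subsets of $M$ of equal size are connected by such
moves and their inverses.
\end{proof}

\section{The reduction}

Throughout this section we set $q=\zeta=e^{\pi\sqrt{-1}\,r/m}$, with
$r$ prime to $m$, while $\tau$ remains a variable.
By Lemma~\ref{lem:integral}, equation~(\ref{eq:closures}) and
Lemma~\ref{lem:size} still hold after this substitution.
As $\zeta^2$ and $\zeta^{-2}$ are primitive $m$th roots of unity, for
either sign we have:
\begin{equation}
\prod_{i\in M}\bigl(1-\zeta^{\pm2(m-i)}x\bigr)=1-x^m.
\label{eq:roots}
\end{equation}

\begin{lemma}\label{lem:twoterm}
At $q=\zeta$, every $T$ satisfies:
\[
(\tau^m+\tau^{-m})\,LG^{m,1}_{\widehat T}(\tau,\zeta)
=T(\emptyset,\emptyset)-T(M,M).
\]
\end{lemma}

\begin{proof}
By~(\ref{eq:w}), the sum of $(\tau^mw_S)^{\pm1}$ over the subsets $S$
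of size $k$ is the coefficient of $x^k$ in~(\ref{eq:roots}).
This is $1$ for $k=0$, is $-1$ for $k=m$, and is $0$ otherwise.
Using Lemma~\ref{lem:size} to group the terms of~(\ref{eq:closures}) by
size, we obtain:
\begin{align*}
\tau^{m}\,LG^{m,1}_{\widehat T}(\tau,\zeta)
 &=T(\emptyset,\emptyset)-T(\emptyset,M),\\
\tau^{-m}\,LG^{m,1}_{\widehat T}(\tau,\zeta)
 &=T(\emptyset,M)-T(M,M).
\end{align*}
Adding these two equations proves the lemma.
\end{proof}

Recall that $\Delta(t)$ is characterised by its value $1$ on the unknot
and the skein relation
$\Delta_{L_+}-\Delta_{L_-}=(t^{1/2}-t^{-1/2})\Delta_{L_0}$.
In writing $\Delta(\tau^{2m})$, we take $t^{1/2}=\tau^m$.

\begin{theorem}[De Wit, Ishii and Links]\label{thm:main}
Let $m$ be a positive integer and $r$ an integer prime to $m$.
Then every oriented link $L$ satisfies:
\[
LG^{m,1}_L(\tau,e^{\pi\sqrt{-1}\,r/m})=\Delta_L(\tau^{2m}).
\]
\end{theorem}

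\begin{proof}
Any skein triple $L_+,L_-,L_0$ consists of the closures of $T\sigma$,
$T\sigma^{-1}$ and $T$, where $T$ is the part of the diagram outside
the crossing.
Here $[T\sigma^{\pm1}]=[T]R^{\pm1}$.

The coefficient of $x^m$ in~(\ref{eq:roots}) shows that
$(-1)^m\zeta^{m(m-1)}=-1$.
So by~(\ref{eq:Rtop}) and~(\ref{eq:Rbottom}), the vectors
$v_\emptyset\otimes v_\emptyset$ and $v_M\otimes v_M$ are eigenvectors
of $R$, with eigenvalues $\tau^m$ and $-\tau^{-m}$.
On both of them, $R-R^{-1}$ acts as $\tau^m-\tau^{-m}$.
Hence, for $S=\emptyset$ and for $S=M$:
\[
(T\sigma)(S,S)-(T\sigma^{-1})(S,S)=(\tau^m-\tau^{-m})\,T(S,S).
\]
Subtract the case $S=M$ from the case $S=\emptyset$, apply
Lemma~\ref{lem:twoterm} to all three tangles, and cancel
$\tau^m+\tau^{-m}$.
This gives:
\[
LG^{m,1}_{L_+}(\tau,\zeta)-LG^{m,1}_{L_-}(\tau,\zeta)
=(\tau^m-\tau^{-m})\,LG^{m,1}_{L_0}(\tau,\zeta).
\]
Since $LG^{m,1}$ is $1$ on the unknot, the theorem follows.
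\end{proof}

\section{Consequences}

The symmetry $LG^{1,m}_L(\tau,q)=LG^{m,1}_L(\tau,q^{-1})$, noted
in~\cite[\S2]{DIL}, transfers Theorem~\ref{thm:main} to $LG^{1,m}$.
Also, Lemma~\ref{lem:integral} lets us state the theorem over the
integers.
If $\Phi_m$ is the $m$th cyclotomic polynomial, then $\Phi_m(q^2)$ is
monic, and its roots are simple and are exactly the numbers $\zeta$
above.
Therefore, in $\mathbb Z[q^{\pm1},\tau^{\pm1}]$:
\[
LG^{m,1}_L(\tau,q)\equiv\Delta_L(\tau^{2m})\pmod{\Phi_m(q^2)}.
\]

De Wit, Ishii and Links further conjectured that
$LG^{m,n}_L(\tau,e^{\pi\sqrt{-1}/m})=\Delta_L(\tau^{2m})^n$ for the
invariants of $U_q[gl(m|n)]$, and Kohli and Patureau-Mirand~\cite{KP}
proved the case $m=1$.
We make no claim about $m,n\geqslant2$.
There the module has repeated weights, and Lemma~\ref{lem:size} would
need a replacement.

\end{document}
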